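\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\setlist{noitemsep}
\begin{document}

\title{A local characterization for ideals of jets vanishing on a set\\ and counterexamples to Zobin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ideals formed by the Taylor polynomials at the origin of the $C^m$ functions that vanish on a subset of $\R^n$. Zobin conjectured that every such ideal comes from a semialgebraic set, and Fefferman--Shaviv proved this when $m+n\le5$. We disprove the conjecture, leaving only five pairs $(m,n)$ undecided. We also answer a question of Fefferman--Shaviv by determining all $(m,n)$ for which their necessary condition on these ideals is sufficient. Finally, we give a necessary and sufficient condition that is valid for all $m$ and $n$.
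\end{abstract}

\maketitle

\section{Introduction}

Given integers $m,n\ge1$, let $\cP$ be the space of real polynomials on $\R^n$ of degree at most $m$. We write $J_xF\in\cP$ for the Taylor polynomial, or \emph{jet}, of a $C^m$ function $F$ at $x$. Multiplication of jets at the origin makes $\cP$ a ring, with maximal ideal $\cP_0=\{P:P(0)=0\}$. Every set $E\subset\R^n$ containing the origin defines an ideal
$$I^m(E)=\{J_0F : F\in C^m(\R^n),\ F|_E=0\}\subset\cP_0,$$
which depends only on the germ at $0$ of the closure of $E$. We call ideals of this form \emph{realizable}.

These ideals measure how far the derivatives of a function are determined by its values on $E$, and so they are basic to Whitney's extension problem \cite{Whi}. Following work of Glaeser \cite{Gla} and Bierstone--Milman--Paw\l ucki \cite{BMP}, Fefferman \cite{Fef} showed how to compute $I^m(E)$ from $E$. Fefferman--Shaviv \cite{FS1,FS2} took up the converse problem of deciding which ideals are realizable. They defined a class of \emph{closed} ideals and proved the second of the inclusions
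$$\{I^m(V): V\text{ semialgebraic}\}\ \subset\ \{\text{realizable ideals}\}\ \subset\ \{\text{closed ideals}\}.$$
A conjecture of Zobin, recorded in \cite{FS2}, asserts that the first inclusion is an equality. Whether the second is an equality was left open in \cite{FS1}. In \cite{FS2}, both equalities are proved for $m+n\le5$ by classifying the closed ideals. We know of no further progress on either problem. Here we show that both inclusions can be proper as soon as $m+n=6$, and we characterize the middle class.

Section~\ref{statements} contains the definitions and our three theorems. Section~\ref{idea} explains the idea of Booth on which our constructions are based. Open questions are collected in Section~\ref{questions}, and Section~\ref{outline} outlines the proofs.

\subsection{Statement of the main theorems}\label{statements}

We need three groups of definitions.

\medskip

\noindent\textit{Clusters, tangent sequences, and transverse sequences.}
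A \emph{cluster} $C$ consists of finitely many distinct points $x_1,\dots,x_s\in\R^n\setminus\{0\}$ together with linear subspaces $H_1,\dots,H_s\subset\cP_0$, called its \emph{marks}. For $P\in\cP_0$, put $x_0=0$ and $P_0=P$, and define the seminorm
$$\|P\|_C=\min\ \max_{\substack{0\le i\ne j\le s\\ |\alpha|\le m}}\frac{|\partial^\alpha(P_i-P_j)(x_j)|}{|x_i-x_j|^{m-|\alpha|}},$$
where the minimum is over all $P_1,\dots,P_s\in\cP$ with $P_i(x_i+\cdot)\in H_i$. A sequence of clusters $\{C_k\}$ is \emph{shrinking} if its points tend to $0$. A shrinking sequence is \emph{tangent to $P$} if $\|P\|_{C_k}\to0$, and \emph{transverse to $P$} if $\liminf\|P\|_{C_k}>0$.

\medskip

\noindent\textit{The families $\cR_d$.}
Let $k^\#=k^\#(m,n)$ be the constant in Fefferman's theorem, which we recall as Theorem~\ref{fefferman}, and let $D=2\dim\cP+1$. Set $\cR_0=\{\cP_0\}$. A linear subspace $I\subset\cP_0$ belongs to $\cR_{d+1}$ if, for every $P\in\cP_0\setminus I$, there is a shrinking sequence of clusters such that
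\begin{enumerate}[label=$(\alph*)$]
\item each cluster has at most $k^\#$ points, and its marks lie in $\cR_d$,
\item the sequence is tangent to every element of $I$, and
\item the sequence is transverse to $P$.
\end{enumerate}
The inclusion $\cR_0\subset\cR_1$ holds vacuously, so $\cR_d\subset\cR_{d+1}$ by induction.

\medskip

\noindent\textit{Closed ideals.}
These definitions are from \cite{FS1}. A unit vector $\omega$ is \emph{forbidden} for an ideal $I\subset\cP_0$ if there are $Q_1,\dots,Q_L\in I$ and $c>0$ such that $\sum|Q_l(x)|>c|x|^m$ for all small $x\ne0$ with $x/|x|$ near $\omega$. Otherwise $\omega$ is \emph{allowed}. The ideal $I$ \emph{implies} $P\in\cP_0$ if there are $A>0$ and $Q_1,\dots,Q_L\in I$ with the following property. For every $\eps>0$ there is $\delta>0$ such that, for all small $\rho$, there are $C^m$ functions $F,S_1,\dots,S_L$ on $\{\rho/4<|x|<4\rho\}$ with
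$$|\partial^\alpha F|\le\eps\rho^{m-|\alpha|},\qquad|\partial^\alpha S_l|\le A\rho^{-|\alpha|}\qquad(|\alpha|\le m),$$
and with $P=F+\sum S_lQ_l$ wherever $\rho/2<|x|<2\rho$ and $x/|x|$ is within $\delta$ of an allowed direction. An ideal is \emph{closed} if it contains every jet that it implies.

\medskip

Our first theorem describes the realizable ideals without reference to any set.

\begin{theorem}\label{thmchar}
For a linear subspace $I\subset\cP_0$, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $I$ is a realizable ideal,
\item $I\in\cR_D$, and
\item $I=I^m(E)$ for a countable compact set $E$.
\end{enumerate}
The realizable ideals are closed under intersection, and those of a given dimension form a semialgebraic subset of the Grassmannian, defined over $\mathbb{Q}$.
\end{theorem}

\noindent In particular, for fixed $m$ and $n$, realizability is decidable for ideals given by generators with algebraic coefficients. Although the family of ideals is semialgebraic, the sets that realize them cannot always be chosen to be.

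\begin{theorem}\label{thmzobin}
Zobin's conjecture is false in each of the following cases:
$$m\ge4\text{ and }n\ge2,\qquad m=3\text{ and }n\ge3,\qquad m=2\text{ and }n\ge9.$$
More precisely, in each case there is a compact set $E\subset\R^n$ such that $I^m(E)\ne I^m(V)$ for every set $V\ni0$ definable in an o-minimal expansion of the real field.
\end{theorem}

\noindent The conjecture is true for $m+n\le5$ by \cite{FS2}, and it is elementary for $m=1$ or $n=1$ (see Section~\ref{proofclosed}). This leaves the five pairs with $m=2$ and $4\le n\le8$, which we do not settle. For the question of Fefferman--Shaviv, no case remains.

\begin{theorem}\label{thmclosed}
Every closed ideal in $\cP_0$ is realizable if and only if $m=1$, $n=1$, or $m+n\le5$.
\end{theorem}

\subsection{Sequences and curves}\label{idea}

Booth \cite{Boo} characterized the homeomorphisms that preserve $C^1$ curves by their action on sequences of points $p_k$ carrying lines $\ell_k$. The main tool there is a ``connecting the dots'' result \cite[Proposition 3.1]{Boo}, itself inspired by Rosenthal \cite{Ros}. It says that if the directions of the $p_k$ and the lines $\ell_k$ converge to one line $\ell$, then a single $C^1$ curve passes through a sparse subsequence with the prescribed tangents.

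Our tangent sequences extend this convergence to higher order. Take $m=1$, and mark $p_k$ with the linear forms that vanish on $\ell_k$. The resulting sequence is tangent to all forms vanishing on $\ell$ exactly when the lines $\R p_k$ and $\ell_k$ both tend to $\ell$. Proposition~\ref{dots} is the corresponding extension of Booth's result, and it produces every set $E$ in Theorems~\ref{thmchar} and \ref{thmzobin}.

Passing to a sparse subsequence stops the data at different scales from interacting. The same principle underlies the examples of Glaeser \cite{Gla} and Klartag--Zobin \cite{KZ} on iterated refinements. A semialgebraic set has no such freedom, since a configuration that occurs at arbitrarily small scales must occur at all small scales. This is why Zobin's conjecture fails.

\subsection{Further questions}\label{questions}

\begin{quest}
Does Zobin's conjecture hold for $m=2$ and $4\le n\le8$?
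\end{quest}

\noindent By Lemma~\ref{addvariable}, a counterexample persists in all higher dimensions, so the problem is to locate a single threshold.

\begin{quest}
What is the least $d$ for which $\cR_d=\cR_D$?
\end{quest}

\noindent Our value of $D$ suffices for every set $E$. Fewer steps may be needed when one is free to replace $E$ by another set with the same ideal.

\subsection{Paper structure and overview of the proofs}\label{outline}

Section~\ref{sectionclosed} gives the examples that prove Theorem~\ref{thmclosed}. Section~\ref{sectiontools} contains the construction of sets from sequences of clusters and the results we use from \cite{Fef}.

\medskip

\noindent\textit{Zobin's conjecture.}
Theorem~\ref{thmzobin} is proved in Section~\ref{sectionzobin}. For $m\ge3$, we choose jets that force a definable set to be a single arc on each side of the origin. The size of a definable arc controls its derivatives, while a sequence of short arcs obeys no such bound. For $m=2$, we alternate among five kinds of clusters, each of which imposes one linear condition. A definable set can impose only two of these conditions on each side of the origin.

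\medskip

\noindent\textit{The characterization.}
Theorem~\ref{thmchar} is proved in Section~\ref{sectionchar}. The forward direction is read off from Fefferman's theorem. The reverse direction applies Proposition~\ref{dots} repeatedly.

\section{Examples of closed ideals}\label{sectionclosed}

This section proves Theorem~\ref{thmclosed}. Throughout the paper, $\chi$ denotes a smooth function on a Euclidean space that is supported in the open unit ball and equals $1$ on the ball of radius $1/2$. Multi-indices $\alpha$ always satisfy $|\alpha|\le m$.

\subsection{Flat functions and rescaling}

We call a $C^m$ function $g$ on a punctured neighborhood of $0$ \emph{flat} if $\partial^\alpha g(x)=o(|x|^{m-|\alpha|})$ for all $\alpha$. Equivalently, $g$ extends to a $C^m$ function with $J_0g=0$. Thus $P\in\cP_0$ lies in $I^m(E)$ if and only if it agrees with a flat function on $E$ near the origin. An approximate version of this condition is enough.

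\begin{lemma}\label{flat}
Let $P\in\cP_0$. Suppose that for every $\eps>0$ there is a $C^m$ function $g$ on a punctured neighborhood of $0$ that agrees with $P$ on $E$ and satisfies $|\partial^\alpha g(x)|\le\eps|x|^{m-|\alpha|}$. Then $P\in I^m(E)$.
\end{lemma}

\begin{proof}
Let $g_j$ be such a function for $\eps=1/j$, defined for $0<|x|<\delta_j$, where $\delta_{j+1}\le\delta_j/4$. The function $\sum_j\big(\chi(x/\delta_j)-\chi(x/\delta_{j+1})\big)g_j(x)$ agrees with $P$ on $E$ near $0$. It is flat, because at most two terms meet any point and $\partial^\alpha[\chi(x/\delta)]=O(|x|^{-|\alpha|})$ uniformly in $\delta$.
\end{proof}

Write $x=(x',x_n)$. We say that $E$ is \emph{vertical} if $|x'|=o(|x_n|)$ as $x\to0$ in $E$. For a vertical set, it is enough to construct a flat function on the double cone $|x'|<|x_n|$, since we can then multiply by $\chi(x'/x_n)$. The two halves of the cone can be treated separately, so
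\begin{equation}\label{halves}
I^m(E)=I^m(E_+)\cap I^m(E_-),\qquad E_\pm=E\cap\{\pm x_n\ge0\}.
\end{equation}

Next we rescale the definition of an implied jet. Put $P^\rho(x)=\rho^{-m}P(\rho x)=\sum_j\rho^{j-m}P_j(x)$, where in this section $P_j$ is the homogeneous part of $P$ of degree $j$. Suppose that $I$ implies $P$. After enlarging $A$, we may take the $Q_l$ to be any fixed basis of $I$. For each allowed $\omega$ and each $\eps>0$, there is then a ball $B$ around $\omega$ on which, for all small $\rho$,
\begin{equation}\label{rescaled}
P^\rho=F+\sum_lS_lQ_l^\rho,\qquad\|F\|_{C^m(B)}\le\eps,\qquad\|S_l\|_{C^m(B)}\le A.
\end{equation}
The functions $F$ and $S_l$ depend on $\rho$. By Arzel\`a--Ascoli, each $S_l$ converges in $C^{m-1}$ to a limit $S_l^*$ along a common sequence $\rho\to0$. Note also that $I$ implies $P-Q$ for every $Q\in I$.

\subsection{Descriptions of the examples}\mbox{}

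\medskip

\noindent\textit{Example $(i)$: A cusp with nonreal branches.}
Identity \eqref{rescaled} does not distinguish the real branches of a curve from its complex branches, but a subset of $\R^n$ does.

\begin{lemma}\label{closed1}
Let $m\ge4$ and $n=2$. The ideal $I$ generated by $x^{m-1}-y^m$ is closed and not realizable.
\end{lemma}

\begin{proof}
A basis of $I$ is $Q_1=x^{m-1}-y^m$, $Q_2=x^{m-1}y$, $Q_3=x^m$. All three are $o(y^m)$ along $x=y^{m/(m-1)}$, $y>0$, so the direction $(0,1)$ is allowed. Suppose that $I$ implies $P$. For $x$ in an interval around $0$, \eqref{rescaled} gives
\begin{equation}\label{cusp}
\sum_j\rho^{j-m}P_j(x,1)=F+S_1(\rho^{-1}x^{m-1}-1)+S_2x^{m-1}+S_3x^m.
\end{equation}
The right side is $O(\rho^{-1})$, so $P_j=0$ for $j\le m-2$. Multiplying by $\rho$ and taking the limit gives $P_{m-1}(x,1)=S_1^*x^{m-1}$. Hence $P_{m-1}$ is a constant multiple of $x^{m-1}$.

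After subtracting a multiple of $Q_1$, we may assume that $P=P_m$. The same limit now gives $S_1^*=0$ on the interval, for every $\eps$. Differentiate \eqref{cusp} $j\le m-2$ times at $x=0$ and let $\rho\to0$. We obtain $|\partial_x^jP(0,1)|\le\eps$. So $x^{m-1}$ divides $P$, and $P\in I$. Thus $I$ is closed.

Now suppose that $I\subset I^m(E)$. Then $x^{m-1}=y^m+G$ on $E$ for a flat function $G$, so $E$ is vertical. On $E$ we have
$$x^2y^{m-2}=y^{m-2}\,|y|^{2m/(m-1)}\,(1+G/y^m)^{2/(m-1)}.$$
The right side is flat on the double cone, because $2m/(m-1)>2$ and $\partial^\alpha(G/y^m)=o(|y|^{-|\alpha|})$ there. Hence $x^2y^{m-2}\in I^m(E)$. Since $m\ge4$, this jet is not in $I$.
\end{proof}

\noindent\textit{Example $(ii)$: A complex square.}
With one more variable, the same phenomenon occurs for $m=3$.

\begin{lemma}\label{closed2}
Let $m=n=3$. The ideal $I$ generated by $Q_1=x^2-y^2-z^3$ and $Q_2=2xy$ is closed and not realizable.
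\end{lemma}

\begin{proof}
A basis of $I$ consists of $Q_1$, $Q_2$, $z(x^2-y^2)$, $zxy$, and the four cubic monomials in $x,y$. The curve $(z^{3/2},0,z)$ shows that $\omega=(0,0,1)$ is allowed. Define
$$Lf=(f,\ \partial_xf,\ \partial_yf,\ \partial_x^2f+\partial_y^2f)(\omega).$$
Then $L$ kills every $C^2$ multiple of $x^2-y^2$, of $xy$, and of a cubic monomial in $x,y$. The quadratic forms killed by $L$ are spanned by $x^2-y^2$ and $xy$. The cubic forms killed by $L$ are those in $I$.

Suppose that $I$ implies $P$. As in Lemma~\ref{closed1}, we find that $P_1=0$ and that $P_2=S_1^*(x^2-y^2)+2S_2^*xy$ near $\omega$. Thus $LP_2=0$. After subtracting a combination of $Q_1$ and $Q_2$, we may assume that $P=P_3$. Now $S_1^*(x^2-y^2)+2S_2^*xy=0$, so $S_1^*$ vanishes on the planes $x=0$ and $y=0$. Therefore $LS_1^*=0$. Applying $L$ to \eqref{rescaled} gives $LP=LF-LS_1$. Letting $\rho\to0$ and then $\eps\to0$ shows that $LP=0$, so $P\in I$.

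If $I\subset I^3(E)$, then $(x+iy)^2=z^3+G$ on $E$ for a complex-valued flat function $G$. So $E$ is vertical, and on $E$ we have $z(x^2+y^2)=z|z|^3\,|1+G/z^3|$. The right side is flat on the double cone. Hence $z(x^2+y^2)\in I^3(E)\setminus I$.
\end{proof}

\noindent\textit{Example $(iii)$: Unbounded multipliers.}
For $m=2$, we exploit the requirement that $A$ be independent of $\eps$.

\begin{lemma}\label{closed3}
Let $m=2$ and $n=4$, with coordinates $(a,b,x,y)$. The ideal $I$ spanned by
$$Q_1=ax-by,\qquad Q_2=y^2+bx,\qquad Q_3=x^2$$
is closed and not realizable.
\end{lemma}

\begin{proof}
The common zero set of the $Q_l$ is the plane $\Pi=\{x=y=0\}$, and every unit vector in $\Pi$ is allowed. Suppose that $I$ implies $P$. Since $Q_l^\rho=Q_l$, the right side of \eqref{rescaled} is bounded, and so $P$ is a quadratic form. Take jets at a unit vector $\omega=(a,b,0,0)$ and let $\eps\to0$. We obtain an equality of $2$-jets at $\omega$,
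\begin{equation}\label{jets}
P=s_1Q_1+s_2Q_2+s_3Q_3,
\end{equation}
in which the jets $s_l$ are bounded independently of $\omega$.

In particular $P$ vanishes on $\Pi$, so $P=\xi x+\eta y+P'(x,y)$ for linear forms $\xi,\eta$ in $a,b$. The first derivatives in \eqref{jets} give $\xi=as_1(\omega)+bs_2(\omega)$ and $\eta=-bs_1(\omega)$. It follows that $\eta=-c_1b$ for a constant $c_1$, and that $s_1(\omega)=c_1$ when $b\ne0$. Then $\xi-c_1a=O(b)$, so $\xi=c_1a+c_2b$ for a constant $c_2$. After subtracting an element of $I$, we may therefore assume that $P=\mu xy+\nu y^2$.

Let $\beta=b/a$ be small and nonzero, and restrict \eqref{jets} to the line $y\mapsto(a,b,\beta y,y)$. This gives
$$(\mu\beta+\nu)y^2\equiv(\sigma_0+\sigma_1y)(y^2+b\beta y)+\tau\beta^2y^2\pmod{y^3},$$
with $\sigma_0,\sigma_1,\tau$ bounded. Hence $\sigma_0=0$ and $\mu\beta+\nu=O(\beta^2)$. So $\mu=\nu=0$, and $I$ is closed.

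Now suppose that $I\subset I^2(E)$, so that $Q_l=G_l$ on $E$ for flat functions $G_l$. For $0<\eps<1$ and $p=(a,b,x,y)\ne0$, put
$$F(p)=-\chi\Big(\frac{(b,x,y)}{\eps a}\Big)\frac{b^2y}{a},$$
with $F=0$ where $a=0$. This function is smooth and homogeneous of degree $2$, and $|\partial^\alpha F|\le C\eps|p|^{2-|\alpha|}$ for an absolute constant $C$.

We claim that near every point of the unit sphere, $y^2-F$ is a combination of the $Q_l$ with smooth coefficients. Off $\Pi$, some $Q_l$ is nonzero. At points of $\Pi$ with $b\ne0$, the differentials of $Q_1$ and $Q_2$ are independent, so $y$ is such a combination. Near $\pm(1,0,0,0)$ we have $y^2-F=Q_2-(b/a)Q_1$. This proves the claim.

A partition of unity on the sphere now gives $y^2=F+\sum S_lQ_l$ with $S_l$ smooth and homogeneous of degree $0$. Thus $y^2$ agrees on $E$ with $F+\sum S_lG_l$, and $\sum S_lG_l$ is flat. By Lemma~\ref{flat}, $y^2\in I^2(E)\setminus I$.
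\end{proof}

\subsection{The proof of Theorem~\ref{thmclosed}}\label{proofclosed}

For an ideal $I\subset\cP_0$, let $\widehat I$ be the ideal of jets $P(x,w)$ on $\R^n\times\R$ with $P(\cdot,0)\in I$. Let $\pi$ be the projection to $\R^n$.

\begin{lemma}\label{addvariable}
With this notation:
\begin{enumerate}[label=$(\roman*)$]
\item if $I=I^m(E)$, then $\widehat I=I^m(E\times\{0\})$,
\item if $\widehat I=I^m(V)$, then $I=I^m(\pi(V\cap B))$ for a small ball $B$ around $0$, and
\item if $I$ is closed, then so is $\widehat I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(i)$, restriction to $w=0$ gives $I^m(E\times\{0\})\subset\widehat I$. Conversely, if $F$ vanishes on $E$ and has jet $P(\cdot,0)$, then $F(x)+P(x,w)-P(x,0)$ vanishes on $E\times\{0\}$ and has jet $P$.

In $(ii)$, we have $w\in I^m(V)$. By the implicit function theorem, $V\cap B$ lies on the graph of a $C^m$ function $\varphi$ with $J_0\varphi=0$. If $F$ vanishes on $V$, then $F(x,\varphi(x))$ vanishes on $\pi(V\cap B)$ and has jet $(J_0F)(\cdot,0)$. If $F$ vanishes on $\pi(V\cap B)$, then $F\circ\pi$ vanishes on $V\cap B$. These give the two inclusions.

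In $(iii)$, restriction to $w=0$ shows that $(\omega,0)$ is allowed for $\widehat I$ whenever $\omega$ is allowed for $I$. So if $\widehat I$ implies $P$, then restricting the defining identity shows that $I$ implies $P(\cdot,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclosed}]
If $m,n\ge2$ and $m+n\ge6$, then Lemmas~\ref{closed1}--\ref{addvariable} give a closed ideal that is not realizable. The case $m+n\le5$ is the main result of \cite{FS2}. If $m=1$, then every subspace of $\cP_0$ is the ideal of its zero set, which is a linear space. If $n=1$, then a nonzero ideal has no allowed direction and so implies every element of $\cP_0$. The only closed ideals are then $I^m(\R)=0$ and $I^m(\{0\})=\cP_0$.
\end{proof}

\noindent The last two cases also verify Zobin's conjecture for $m=1$ and for $n=1$.

\section{Connections between sequences, sets, and jets}\label{sectiontools}

We now relate sets to sequences of clusters, in both directions.

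\subsection{Connecting the dots}

Whitney's extension theorem \cite{Whi} states that polynomials $P_x\in\cP$, indexed by the points of a compact set $K$, are the jets of one $C^m$ function if
\begin{equation}\label{whitney}
\partial^\alpha(P_x-P_{x'})(x')=o(|x-x'|^{m-|\alpha|})\quad\text{uniformly as }|x-x'|\to0\text{ in }K.
\end{equation}
It takes the place of the explicit interpolating arcs in \cite{Boo}.

\begin{prop}\label{dots}
Suppose that we are given finitely many shrinking sequences of clusters whose marks are realizable ideals. Then there are a subsequence of each and a compact set $E$ such that
$$I^m(E)=\{P\in\cP_0:\text{all of these subsequences are tangent to }P\}.$$
If every mark is realized by a countable compact set, then $E$ can be chosen to be countable.
\end{prop}

\begin{proof}
Choose clusters $C_1,C_2,\dots$ from the given sequences in cyclic order, so sparsely that $|x'|<|x|/2$ whenever $x\in C_k$ and $x'\in C_{k+1}$. This determines the subsequences. Let $T$ be the vector space of all $P\in\cP_0$ with $\|P\|_{C_k}\to0$. Let $K$ consist of the origin and the points of all the $C_k$. For each $x\in K\setminus\{0\}$, choose a compact set $E_x\ni x$ such that $I^m(E_x-x)$ is the mark at $x$.

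Fix a basis of $T$, and let $P$ be one of its elements. Assign $P$ to the origin. To the points $x\in C_k$, assign polynomials $P_x$ that attain $\|P\|_{C_k}$. We check \eqref{whitney}. Distinct points of $K$ with $|x-x'|\to0$ must both tend to $0$. If they lie in one cluster, or if one of them is the origin, then \eqref{whitney} holds because $P\in T$. Otherwise $|x-x'|\ge\rho/2$, where $\rho=\max(|x|,|x'|)$. The $\alpha$th derivatives of $P_x-P$ and $P_{x'}-P$ at $0$ are $o(\rho^{m-|\alpha|})$ for every $\alpha$. By Taylor's formula, the same is true on the ball of radius $\rho$, and \eqref{whitney} follows. So there is a $C^m$ function $F_P$ with these jets on $K$.

For each $x\in K\setminus\{0\}$, choose a $C^m$ function $f_{P,x}$ that vanishes on $E_x$ and has jet $P_x$ at $x$. Since $f_{P,x}-F_P$ has zero jet at $x$, the $C^m$ norm of
$$e_{P,x}=\chi\big((\,\cdot-x)/r_x\big)\,(f_{P,x}-F_P)$$
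tends to $0$ with $r_x$. Choose radii $r_x<|x|/2$ so small that the balls $B(x,r_x)$ are disjoint and $\sum_x\|e_{P,x}\|_{C^m}<\infty$ for each of the finitely many $P$. Define the compact set
$$E=\{0\}\cup\bigcup_{x\in K\setminus\{0\}}\big(E_x\cap\overline B(x,r_x/2)\big).$$
The function $F_P+\sum_xe_{P,x}$ is $C^m$, vanishes on $E$, and has jet $P$ at $0$. Thus $T\subset I^m(E)$.

Conversely, let $F$ vanish on $E$. Near $x$, the set $E$ coincides with $E_x$, so the jets $J_xF$ are admissible in the definition of $\|J_0F\|_{C_k}$. By Taylor's theorem, this seminorm tends to $0$. Thus $I^m(E)\subset T$. Finally, $E$ is countable if every $E_x$ is.
\end{proof}

\subsection{Glaeser refinements}

A \emph{bundle} over a compact set $K\subset\R^n$ assigns to each $x\in K$ a set $H(x)\subset\cP$ that is empty or is a coset of an ideal in the ring of jets at $x$. A \emph{section} is a $C^m$ function $F$ with $J_xF\in H(x)$ for all $x\in K$.

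The \emph{Glaeser refinement} of $H$ is the bundle whose fiber at $x_0$ consists of the $P_0\in H(x_0)$ with the following property. For every $\eps>0$ there is $\delta>0$ such that, for any $s\le k^\#$ distinct points $x_i\in K$ with $0<|x_i-x_0|<\delta$, there are $P_i\in H(x_i)$ with
$$|\partial^\alpha(P_i-P_j)(x_j)|\le\eps|x_i-x_j|^{m-|\alpha|}\qquad(0\le i\ne j\le s).$$
A bundle is \emph{stable} if it equals its refinement. We write $\|H\|$ for the infimum of all $M$ such that, for any $s\le k^\#$ distinct points $x_i\in K$, there are $P_i\in H(x_i)$ with
$$|\partial^\alpha P_i(x_i)|\le M,\qquad|\partial^\alpha(P_i-P_j)(x_j)|\le M|x_i-x_j|^{m-|\alpha|}\quad(i\ne j).$$

\begin{theorem}[Fefferman \cite{Fef}]\label{fefferman}
For a suitable $k^\#$ depending only on $m$ and $n$, the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item Let $H_0(x)=\{P:P(x)=0\}$ for $x\in K$, and let $H_{d+1}$ be the Glaeser refinement of $H_d$. Then $H_D(x)=\{J_xF:F\in C^m(\R^n),\ F|_K=0\}$.
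\item A stable bundle $H$ with nonempty fibers has a section. The infimum of the $C^m(\R^n)$ norms of its sections is comparable to $\|H\|$, with constants depending only on $m$ and $n$.
\end{enumerate}
\end{theorem}

\section{Counterexamples to Zobin's conjecture}\label{sectionzobin}

This section proves Theorem~\ref{thmzobin}. We fix an arbitrary o-minimal expansion of the real field; the reader may take ``definable'' to mean ``semialgebraic.'' We use definable choice, and the fact that a definable function on $(0,\delta)$ is monotone and $C^m$ near $0$ \cite{vdD}. For a definable $\varphi$ and an integer $a$, it follows that
\begin{equation}\label{hardy}
\varphi(t)=o(t^a)\quad\Longrightarrow\quad\varphi^{(j)}(t)=o(t^{a-j})\qquad(t\to0^+).
\end{equation}
Indeed, $\psi=t^{-a}\varphi$ tends to $0$. The function $t\psi'$ has a limit in $[-\infty,\infty]$, which must be $0$ because $\psi$ is bounded. This proves the case $j=1$, and the rest follows by induction.

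\subsection{The case $m\ge3$: Short arcs}

Let $t$ run through a positive sequence tending to $0$. Let $\gamma=\gamma_t$ be a smooth arc with $\gamma(0)=p=(0,\dots,0,t)$, such that the last coordinate of $\gamma(s)$ is $t+s$. We mark $p$ with the ideal of this arc at $p$. Before translation to the origin, this ideal consists of the $Q\in\cP$ with $Q\circ\gamma=O(s^{m+1})$. So the resulting sequence of one-point clusters is tangent to $P$ if and only if there are $g=g_t\in\cP$ with
\begin{equation}\label{arcs}
(P-g)\circ\gamma=O(s^{m+1})\ \text{ for each }t,\qquad\partial^\alpha g(p)=o(t^{m-|\alpha|})\ \text{ as }t\to0.
\end{equation}
In particular, \eqref{arcs} holds if the coefficient of $s^j$ in $P\circ\gamma$ is $o(t^{m-j})$ for each $j\le m$. In that case we can take $g$ to depend only on the last coordinate.

\begin{lemma}\label{zobin1}
Let $m\ge4$ and $n=2$. There is a compact set $E$ such that $I^m(E)$ contains $x^2$ and $xy^{m-1}$ but not $xy^{m-2}$. No definable set has this property.
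\end{lemma}

\begin{proof}
Take $\gamma(s)=(t^{2-m}s^m,\,t+s)$. Modulo $s^{m+1}$, the three jets restrict to $0$, $ts^m$, and $s^m$. So the sequence is tangent to the first two. If $g$ satisfies the estimates in \eqref{arcs}, then the coefficient of $s^m$ in $g\circ\gamma$ is
$$\tfrac1{m!}\partial_y^mg(p)+t^{2-m}\partial_xg(p)=o(1).$$
Hence no subsequence is tangent to $xy^{m-2}$, and Proposition~\ref{dots} gives $E$.

Now let $V$ be definable, with $x^2=G_1$ and $xy^{m-1}=G_2$ on $V$ for flat functions $G_1,G_2$. Since $m\ge4$, the first equation gives $x=o(y^2)$ on $V$. On the double cone, $\partial_x(xy^{m-1}-G_2)=y^{m-1}(1+o(1))$. So near the origin, $V$ meets each horizontal line at most once. Thus the germ of $V_+$ is either $\{0\}$ or the graph $x=\varphi(y)$ of a definable function with $\varphi=o(y^2)$. In the second case, $xy^{m-2}$ agrees on $V_+$ with $\varphi(y)y^{m-2}$, which is flat on the upper cone by \eqref{hardy}. The same applies to $V_-$, so $xy^{m-2}\in I^m(V)$ by \eqref{halves}.
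\end{proof}

\begin{lemma}\label{zobin2}
Let $m=n=3$. There is a compact set $E$ such that $I^3(E)$ contains $x^2$, $y^2$, $xz^2$, and $yz^2$ but not $xy$. No definable set has this property.
\end{lemma}

\begin{proof}
Take $\gamma(s)=(t^{2/3}s,\,t^{-2/3}s^2,\,t+s)$. Modulo $s^4$, the five jets restrict to
$$t^{4/3}s^2,\qquad0,\qquad t^{8/3}s+2t^{5/3}s^2+t^{2/3}s^3,\qquad t^{4/3}s^2+2t^{1/3}s^3,\qquad s^3.$$
So the sequence is tangent to the first four. If $g$ satisfies the estimates in \eqref{arcs}, then
$$(g\circ\gamma)'''(0)=d^3g_p(\gamma',\gamma',\gamma')+3\,d^2g_p(\gamma',\gamma'')=o(1)+o(t)\,t^{-2/3}=o(1).$$
Hence no subsequence is tangent to $xy$, and Proposition~\ref{dots} gives $E$.

Now let $V$ be definable, and suppose that the first four jets agree on $V$ with flat functions $G_1,\dots,G_4$. Then $x$ and $y$ are $o(|z|^{3/2})$ on $V$. For fixed small $z\ne0$, the map $(x,y)\mapsto(xz^2-G_3,\,yz^2-G_4)$ has derivative $z^2(\mathrm{Id}+o(1))$ on the disk $|(x,y)|\le|z|$, so it is injective there. Thus the germ of $V_+$ is either $\{0\}$ or a definable arc $(\varphi(z),\psi(z),z)$. On this arc, $xy$ agrees with $\varphi(z)\psi(z)=o(z^3)$, which is flat on the upper cone by \eqref{hardy}. The same applies to $V_-$, so $xy\in I^3(V)$.
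\end{proof}

\subsection{The case $m=2$: Five clusters and two sides}

Identify $\R^8$ with the space $\HH^2$ of quaternionic column vectors, with its Euclidean inner product. Write $\ell_x=\ip x\cdot$, and let $\cQ$ be the space of real quadratic forms on $\HH^2$. We identify a real symmetric operator $M$ with the linear functional $q\mapsto M[q]$ on $\cQ$ defined by $M[\ell_x\ell_y]=\ip{Mx}y$. Put
$$\Lambda=\left\{\begin{pmatrix}r&h\\ \bar h&-r\end{pmatrix}:r\in\R,\ h\in\HH\right\},\qquad W=\{q\in\cQ:M[q]=0\text{ for all }M\in\Lambda\}.$$
The elements of $\Lambda$ act on the left. They are symmetric and traceless, and they are $\HH$-linear for right multiplication. They satisfy $M^2=(r^2+|h|^2)\,\mathrm{Id}$, so any basis $M_1,\dots,M_5$ of $\Lambda$ that is orthonormal for $r^2+|h|^2$ consists of anticommuting involutions. The space $W$ has codimension $5$ in $\cQ$ and contains $|u|^2$. We regard elements of $\cQ$ as jets on $\R^9=\HH^2\times\R$ that are independent of the last coordinate.

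\begin{prop}\label{zobin3}
There is a compact set $E\subset\R^9$ with $I^2(E)\cap\cQ=W$. No definable set has this property.
\end{prop}

We begin with the construction of $E$.

\begin{lemma}\label{realizeW}
There is a compact set $E\subset\R^9$ with $I^2(E)\cap\cQ=W$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $M_1,\dots,M_5$ of $\Lambda$. The two eigenspaces of $M_i$ have dimension $4$. In each of them, choose five unit vectors that form a regular simplex centered at $0$. Let $\Sigma_i$ be the set of these ten points, and put $\lambda_i(f)=\sum_{v\in\Sigma_i}\ip{M_iv}vf(v)$. The set $\Sigma_i$ affinely spans $\R^8$, and $\lambda_i$ kills affine functions. By counting dimensions, a function on $\Sigma_i$ extends to an affine function if and only if $\lambda_i$ kills it. For $q\in\cQ$, we have $\lambda_i(q)=\frac54M_i[q]$.

Consider the clusters $C=\{(t^2v,t):v\in\Sigma_i\}$, with all marks equal to $\cP_0$, as $t\to0$. If $M_i[q]=0$, then $q$ agrees on $\Sigma_i$ with an affine function $\ell$. Assigning the polynomial $q(u)-t^4\ell(u/t^2)$ to all ten points shows that $\|q\|_C=O(t)$.

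For a general $q\in\cQ$, let $\eps=\|q\|_C$, and let $P_1$ be one of the polynomials in a minimizing family. Then $P_1=O(\eps t^4)$ at all ten points, and the Hessian of $P_1-q$ is $O(\eps)$. Applying $\lambda_i$ to $v\mapsto t^{-4}P_1(t^2v,t)$ gives $M_i[q]=O(\eps)$. So the sequence is transverse to $q$ whenever $M_i[q]\ne0$. Now apply Proposition~\ref{dots} to these five sequences.
\end{proof}

The next step is algebraic. For a linear map $A$ from $W$ to the real linear forms on $\HH^2$, let $\mathfrak a_A$ be the ideal of the polynomial ring $\R[u]$ generated by the $q-A(q)$ with $q\in W$. Define
$$W_A=\{q\in\cQ:q+\ell\in\mathfrak a_A\text{ for some affine function }\ell\}\supset W.$$
The following lemma says that every nonzero linear perturbation of $W$ creates at least three new quadratic relations. It is modeled on the rigidity of general algebras with cube-zero maximal ideal, found by Iarrobino--Emsalem \cite{IE} and Shafarevich \cite{Sha}. Algebras that cannot be deformed to distinct points were used in interpolation theory by Shekhtman \cite{She}. We need a statement about this particular $W$, and we prove it directly.

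\begin{lemma}\label{rigid}
If $A\ne0$, then $W_A$ has codimension at most $2$ in $\cQ$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Lambda$ has an orthonormal basis $M_1,\dots,M_5$ such that $M_1,M_2,M_3$ kill $W_A$. By a \emph{cubic tensor} we mean a real-linear map $T$ from $\HH^2$ to the symmetric operators such that $T(x)y=T(y)x$. Equivalently, $T(x,y,z)=\ip{T(x)y}z$ is a symmetric trilinear form.

\smallskip

\noindent\textit{Step 1: Three cubic tensors.}
Choose a linear map $a$ from $\HH^2$ to the symmetric operators with $a(x)[q]=A(q)(x)$ for $q\in W$. Let $i\le3$. Applying $M_i$ to the quadratic part defines a functional on the polynomials of degree at most $2$, and it kills those in $\mathfrak a_A$. Extend it to a functional $\varphi_i$ on $\R[u]$ that kills $\mathfrak a_A$, and put $T_i(x,y,z)=\varphi_i(\ell_x\ell_y\ell_z)$. For $q\in W$,
$$0=\varphi_i\big(\ell_x\,(q-A(q))\big)=T_i(x)[q]-a(M_ix)[q].$$
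Thus $T_i(x)-a(M_ix)\in\Lambda$. For $i=2,3$, put $N_i=M_1M_i$. These operators are orthogonal, anticommute, and have square $-\mathrm{Id}$. Since $M_1N_i=M_i$, we have
$$\beta_i(x):=T_i(x)-T_1(N_ix)\in\Lambda.$$

\smallskip

\noindent\textit{Step 2: The form of $\beta_i$.}
By the symmetry of $T_i$,
$$\beta_i(x)y-\beta_i(y)x=T_1(N_iy)x-T_1(N_ix)y.$$
The right side is unchanged when $(x,y)$ is replaced by $(N_ix,N_iy)$. Therefore $b(x,y)=\big(\beta_i(x)-\beta_i(N_ix)N_i\big)y$ is symmetric in $x$ and $y$. It is $\HH$-linear in $y$, and hence in $x$. This gives $b(x,y)\bi\bj=b(x\bi,y\bj)=b(x,y)\bj\bi$, so $b=0$. In other words, $\beta_i(x)=\beta_i(N_ix)N_i$.

Now $M_1N_i=M_i$ and $M_iN_i=-M_1$, while $M_jN_i$ is antisymmetric for $j\notin\{1,i\}$. Since $\beta_i(x)$ is symmetric, $\beta_i$ takes values in the span of $M_1$ and $M_i$. Comparing coefficients, we find $c_i\in\HH^2$ with
\begin{equation}\label{beta}
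\beta_i(x)=\ip{c_i}xM_i-\ip{c_i}{N_ix}M_1.
\end{equation}

\smallskip

\noindent\textit{Step 3: The map $A$ is a derivative.}
For $c\in\HH^2$, define the cubic tensors
$$T_i^c(x)y=\ip cxM_iy+\ip cyM_ix+\ip{M_ix}yc.$$
Direct substitution shows that the right side of \eqref{beta} equals $T_i^{c_i}(x)-T_1^{c_i}(N_ix)$. Put $S_i=T_1-T_1^{c_i}$ for $i=2,3$. Then $x\mapsto S_i(N_ix)=T_i(x)-T_i^{c_i}(x)$ is also a cubic tensor, so
\begin{equation}\label{move}
S_i(N_ix,y,z)=S_i(x,N_iy,z)=S_i(x,y,N_iz).
\end{equation}
In particular, $S_i(N_ix)N_ix=-S_i(x)x$. Left multiplication by $N_i$ permutes $\Gamma=\{\mathrm{Id},N_2,N_3,N_2N_3\}$ up to sign, so $\sum_{g\in\Gamma}S_i(gx)gx=0$. Similarly, $\sum_{g\in\Gamma}\ip{M_1gx}{gx}=0$, because $M_1$ anticommutes with $N_2$. Since $S_3-S_2=T_1^{c_2-c_3}$, these identities give
$$\sum_{g\in\Gamma}\ip{c_2-c_3}{gx}\,M_1gx=0.$$
For $x\ne0$, the four vectors $gx$ are nonzero and orthogonal. Hence $c_2=c_3=:c$ and $S_2=S_3=:S$. By \eqref{move},
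$$S(N_2N_3x,y,z)=S(x,N_2y,N_3z)=S(N_3N_2x,y,z),$$
so $S=0$ and $T_1=T_1^c$. Thus $a(x)$ is congruent modulo $\Lambda$ to the operator $y\mapsto\ip cyx+\ip xyc$. This says that $A(q)=dq_c$ for $q\in W$. Since $A\ne0$, we have $c\ne0$.

\smallskip

\noindent\textit{Step 4: The contradiction.}
In the variable $w=u-c$, the ideal $\mathfrak a_A$ is generated by the $q(w)-q(c)$ with $q\in W$. It contains no affine function with linear part $\ell_v\ne0$. Otherwise $\ell_v\ell_x\in W_A$ for all $x$, which would give $M_1v=0$. Put $y=c\bj$. There is then a functional $\psi$ on $\R[w]$ that kills $\mathfrak a_A$ and satisfies $\psi(\ell_x(w))=\ip xy$.

Let $T$ be the cubic tensor given by the values of $\psi$ on cubic forms in $w$. Then $T(x)[q]=\ip xy\,q(c)$ for $q\in W$. So $T(x)x'=\ip xy\ip c{x'}c+\beta(x)x'$ for a linear map $\beta$ into $\Lambda$. By the symmetry of $T$,
\begin{equation}\label{omega}
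\omega(x,x'):=\beta(x)x'-\beta(x')x=\big(\ip cx\ip{x'}y-\ip c{x'}\ip xy\big)c.
\end{equation}
Since each $\beta(x)$ is $\HH$-linear, expanding the definition of $\omega$ gives
$$\omega(c,y)=\omega(c\bi,y\bi)-\omega(c\bi,y)\bi-\omega(c,y\bi)\bi.$$
The vectors $c\bi$ and $y\bi$ are orthogonal to both $c$ and $y$, so the right side is $0$ by \eqref{omega}. But \eqref{omega} also gives $\omega(c,y)=|c|^4c\ne0$.
\end{proof}

We now show that each side of a definable set selects a single perturbation $A$. The proof uses the observation that Glaeser refinement preserves definability, which is also used in \cite{FL}.

\begin{lemma}\label{oneside}
Let $V\subset\HH^2\times[0,\infty)$ be definable, with $0\in V$ and $W\subset I^2(V)$. Then $I^2(V)\cap\cQ$ has codimension at most $2$ in $\cQ$.
\end{lemma}

\begin{proof}
We may assume that $V$ is compact and that $0$ is not isolated in $V$. Since $|u|^2\in W$, the set $V$ is vertical.

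\smallskip

\noindent\textit{Step 1: Straightening an arc.}
Choose a definable arc $(p(t),t)$ in $V$ that tends to $0$. By \eqref{hardy}, $p^{(j)}(t)=o(t^{1-j})$. It follows that $q(u\pm p(t))-q(u)$ is flat on the cone $|u|<t$ for every $q\in\cQ$. So is $G(u\pm p(t),t)$ for every flat $G$. Hence the map $(u,t)\mapsto(u-p(t),t)$ does not change $I^2(V)\cap\cQ$, and we may assume that $(0,t)\in V$ for all small $t>0$.

\smallskip

\noindent\textit{Step 2: A definable choice of linear parts.}
Fix a basis $\{q_j\}$ of $W$, and write $A_j=A(q_j)$. Let $K_t$ be the set of $X\in\R^9$ with $|X|\le1/2$ and $(0,t)+tX\in V$. Let $\nu(t,A)\in[0,\infty]$ be the infimum of $\max_j\|h_j\|_{C^2(\R^9)}$ over all functions $h_j$ such that
\begin{equation}\label{interp}
h_j(0)=0,\qquad\nabla h_j(0)=0,\qquad h_j=q_j-A_j/t\ \text{ on }K_t.
\end{equation}
We claim that $\inf_A\big(|A|/t+\nu(t,A)\big)\to0$ as $t\to0$. Indeed, $q_j=G_j$ on $V$ for a flat function $G_j$, which must vanish at the points $(0,t)$. It suffices to take $A_j=d_uG_j(0,t)$ and $h_j(X)=t^{-2}\chi(X)\,(G_j-A_j)((0,t)+tX)$.

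Next we show that $\nu$ is comparable to a definable function. The ideals $\{J_XF:F|_{K_t}=0\}$ form a definable family in $(t,X)$, since Theorem~\ref{fefferman}$(i)$ describes them by a first-order formula. Consider the bundle over $K_t$ whose fibers are the cosets of $q_j-A_j/t$ modulo these ideals. At $X=0$, keep only the jets whose value and gradient vanish. The sections of this bundle are the solutions of \eqref{interp}. If the fiber at $0$ is empty, then $\nu=\infty$. Otherwise every jet in the bundle is the jet of a local section, so the bundle is stable by Taylor's theorem. Its norm is definable in $(t,A)$, and Theorem~\ref{fefferman}$(ii)$ gives the comparison.

By definable choice, there is thus a definable $A(t)=o(t)$ with $\nu(t,A(t))\to0$. Undoing the scaling, we obtain $C^2$ functions $h_{j,t}$ such that
\begin{equation}\label{local}
q_j-A_j(t)=h_{j,t}\quad\text{on }V\cap B((0,t),t/2).
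\end{equation}
Here $h_{j,t}$ and its gradient vanish at $(0,t)$, and $\sup|\nabla^2h_{j,t}|\to0$ as $t\to0$. We do not need any regularity of $h_{j,t}$ in the parameter $t$.

Put $\kappa(t)=|A(t)|$. Since $|u|^2\in W$, equation \eqref{local} gives $|u|^2\le C\kappa(t)|u|+o(1)|u|^2$ for $(u,t)\in V$. So there is a constant $C_0\ge1$ with
\begin{equation}\label{width}
|u|\le C_0\kappa(t)\qquad\text{for }(u,t)\in V\text{ with }t>0\text{ small}.
\end{equation}
If $\kappa$ vanishes near $0$, then $V$ is locally a half-line and $\cQ\subset I^2(V)$. Otherwise $\kappa>0$ near $0$, $\kappa'\to0$ by \eqref{hardy}, and $A(t)/\kappa(t)$ has a limit $A^*\ne0$. By Lemma~\ref{rigid}, it is enough to prove that $W_{A^*}\subset I^2(V)$.

\smallskip

\noindent\textit{Step 3: Local extensions.}
Let $q\in W_{A^*}$, and write $q+\ell=\sum_jb_j(q_j-A_j^*)$ with $\ell$ affine and $b_j\in\R[u]$. With $\kappa=\kappa(t)$, define
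$$\Phi_t(X)=\sum_jb_j(X)\Big(q_j(X)-\kappa^{-1}A_j(t)(X)-\kappa^{-2}h_{j,t}\big((0,t)+\kappa X\big)\Big).$$
As $t\to0$, we have $\Phi_t\to q+\ell$ in $C^2$ on bounded sets. Define $g_t$ by $g_t((0,t)+\kappa X)=\kappa^2\big(q(X)-\Phi_t(X)\big)$. By \eqref{local}, $g_t=q$ on $V\cap B((0,t),t/2)$.

Fix $R\ge4C_0$ and put $r(t)=R\kappa(t)$. Since $q-\Phi_t$ tends to the affine function $-\ell$, for all small $t$ we have
\begin{equation}\label{gbound}
|\partial^\alpha g_t|\le\frac CR\,r(t)^{2-|\alpha|}\quad\text{on }B((0,t),3r(t)).
\end{equation}
Here and below, $C$ is independent of $R$ and $t$.

\smallskip

\noindent\textit{Step 4: Gluing.}
Start from a small $t_0>0$, and put $r_i=r(t_i)$ and $t_{i+1}=t_i-r_i$. Since $r=o(t)$ and $r'\to0$, we may assume that $r_i\le t_i/10$ and that $r_i/2\le r\le2r_i$ on $[t_{i+1},t_{i-1}]$. The $t_i$ tend to $0$, because $r$ is positive and continuous. For $i\ge1$, choose smooth functions $\theta_i$ supported in $[t_{i+1},t_{i-1}]$, with $\sum\theta_i=1$ on $(0,t_1]$ and $|\theta_i^{(k)}|\le Cr_i^{-k}$ for $k\le2$. Define
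$$g(u,t)=\sum_{i\ge1}\theta_i(t)\,\chi(u/r_i)\,g_{t_i}(u,t).$$
The $i$th term is supported in $B((0,t_i),3r_i)$, so $g$ is $C^2$ away from the origin. If $(u,t)\in V$ and $\theta_i(t)\ne0$, then $|u|\le r_i/2$ by \eqref{width}. Hence $g=q$ on $V$ near $0$. Finally, \eqref{gbound} gives $|\partial^\alpha g(u,t)|\le(C/R)\,|(u,t)|^{2-|\alpha|}$. Since $R$ is arbitrary, Lemma~\ref{flat} shows that $q\in I^2(V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zobin3}]
Lemma~\ref{realizeW} gives $E$. Let $V$ be definable with $W\subset I^2(V)$. Then $V$ is vertical. Apply Lemma~\ref{oneside} to $V_+$ and to the reflection of $V_-$. By \eqref{halves}, $I^2(V)\cap\cQ$ has codimension at most $4$ in $\cQ$, whereas $W$ has codimension $5$.
\end{proof}

\subsection{The proof of Theorem~\ref{thmzobin}}

\begin{proof}
Lemma~\ref{zobin1}, Lemma~\ref{zobin2}, and Proposition~\ref{zobin3} cover the least value of $n$ in each of the three cases. The sets $E$ constructed there do not depend on the o-minimal structure. Since projections of definable sets are definable, parts $(i)$ and $(ii)$ of Lemma~\ref{addvariable} carry each example to all larger $n$.
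\end{proof}

\section{Recovering a set from an ideal}\label{sectionchar}

It remains to prove Theorem~\ref{thmchar}. We treat the two directions in separate lemmas.

\subsection{The forward direction}

\begin{lemma}\label{forward}
Every realizable ideal belongs to $\cR_D$.
\end{lemma}

\begin{proof}
Let $I=I^m(E)$, where we may take $E$ to be compact. Let $H_d$ be the bundles over $E$ from Theorem~\ref{fefferman}$(i)$, and put $I_d(x)=\{P(x+\cdot):P\in H_d(x)\}$. These are linear subspaces of $\cP_0$, and $I_D(0)=I$. We prove by induction that $I_d(x)\in\cR_d$ for all $x\in E$. This holds for $d=0$, since $I_0(x)=\cP_0$.

Assume it for $d$, and let $P\in\cP_0\setminus I_{d+1}(x)$. Suppose first that $P\notin I_d(x)$. Since $I_d(x)\in\cR_d\subset\cR_{d+1}$, there is a sequence with properties $(a)$--$(c)$ for $I_d(x)$ and $P$. The same sequence works for the smaller space $I_{d+1}(x)$.

Suppose instead that $P\in I_d(x)$. Consider clusters of at most $k^\#$ points $x'-x$, where $x'\in E\setminus\{x\}$, with marks $I_d(x')\in\cR_d$. By the definition of the Glaeser refinement, $I_{d+1}(x)$ consists of the elements of $I_d(x)$ to which every shrinking sequence of such clusters is tangent. So one of these sequences is not tangent to $P$, and a subsequence of it is transverse to $P$. This subsequence has properties $(a)$--$(c)$.
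\end{proof}

\subsection{The reverse direction}

\begin{lemma}\label{reverse}
For every $d$, each $I\in\cR_d$ is the ideal of a countable compact set.
\end{lemma}

\begin{proof}
We use induction on $d$. The ideal $\cP_0$ is realized by $\{0\}$, so let $I\in\cR_{d+1}$ with $I\ne\cP_0$. For each $P\in\cP_0\setminus I$, choose a sequence with properties $(a)$--$(c)$. Passing to a subsequence can only enlarge the space of jets to which it is tangent. Choose a subsequence for which this space $T_P$ has the largest possible dimension. Then $T_P$ is the same for all further subsequences, and we still have $I\subset T_P$ and $P\notin T_P$.

Thus $I$ is the intersection of the spaces $T_P$. Since $\cP_0$ has finite dimension, finitely many of them suffice. By induction, the marks of the corresponding sequences are realized by countable compact sets. Proposition~\ref{dots} now gives a countable compact set $E$ with $I^m(E)=I$.
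\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thmchar}]
Lemmas~\ref{forward} and \ref{reverse} give $(i)\Rightarrow(ii)\Rightarrow(iii)$, and $(iii)\Rightarrow(i)$ is immediate. If $P$ lies outside an intersection of members of $\cR_D$, then it lies outside one of them, and a sequence for that member also works for the intersection. So $\cR_D$ is closed under intersection.

For the last assertion, represent subspaces of $\cP_0$ by the matrices of their orthogonal projections in the monomial basis. Seminorms that tend to $0$ pointwise on a finite-dimensional space do so uniformly on its unit sphere. Hence $I\in\cR_{d+1}$ if and only if the following holds. For every $P\in\cP_0\setminus I$ there is $c>0$ such that, for every $\eps>0$, there is a cluster $C$ in $B(0,\eps)$, with at most $k^\#$ points and with marks in $\cR_d$, that satisfies
$$\|P\|_C\ge c\qquad\text{and}\qquad\|Q\|_C\le\eps|Q|\ \text{ for all }Q\in I.$$
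By induction on $d$, this is a first-order formula over the real field with rational coefficients. The Tarski--Seidenberg theorem shows that $\cR_D$ is semialgebraic and defined over $\mathbb{Q}$.
\end{proof}

\end{document}
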